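# The Degree of Parallelism of Abstract Real Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what a programming language needs in order to have the real numbers as an abstract data type, that is, a type in which programs for the same number are interchangeable in every context. We prove that an extension of PCF with a Scott semantics has such a type, with comparison, if and only if it defines weak parallel-or. Weak parallel-or then also suffices for Boolean tests, limits and all computable real functions, so the parallel conditional of Real PCF is not needed. The lower bound holds for arbitrary representations and assumes no domain-theoretic model of the reals. It excludes sequential evaluation, even with finite nondeterminism. In contrast, we construct sequential abstract reals from a fair coin, and also from countable choice.

**Keywords:** exact real number computation, data abstraction, sequentiality, degrees of parallelism, PCF, probabilistic programming

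## 1. Introduction

Exact real arithmetic represents a number by a program that produces arbitrarily good approximations [6, 23]. Such representations are necessarily redundant, and a client that sees the approximations can distinguish two programs for the same number. One would like to hide the redundancy in an abstract data type, so that equal reals can be substituted for each other anywhere. The problem of reconciling this with sequential evaluation goes back to Boehm and Cartwright [6].

The languages of Di Gianantonio [9] and Escardó [10] achieve abstraction by means of a parallel conditional. Escardó, Hofmann and Streicher [11] showed that some parallelism is unavoidable in the interval domain: addition there yields *weak parallel-or*, the operation that terminates if at least one of its two arguments does. These results leave two questions open. The first is how much parallelism the reals require, since weak parallel-or is strictly weaker than the parallel conditional. The second is whether a sequential language can have abstract reals once the interval domain is abandoned. This paper answers both.

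*Weak parallel-or is necessary.* If termination in a language depends only on finitely much input, then any abstract real type with a comparison defines weak parallel-or (Thm. 1). Nothing is assumed about the representation. For sequential languages it is enough that the comparison works on computable numbers (Thm. 2).

*Weak parallel-or is sufficient.* PCF with weak parallel-or has a type in which each real has a canonical denotation, and in which limits and all computable real- and integer-valued functions are definable (Thm. 3). This includes Boolean comparison, although weak parallel-or never reveals which of its arguments terminated. The interval domain cannot serve here, because its Boolean comparison defines full parallel-or.

*A coin replaces parallelism.* Sequential PCF with a fair coin has abstract reals with the same operations, which terminate almost surely. With countable choice instead of a coin, they terminate on every run (Thm. 5). With a coin and an escape operator, all computable functionals on $C(\mathbb R)$ are definable as well (Thm. 6).

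*Related work: lower bounds.* The closest earlier results are [11] and the work of Anberrée [1], who extended the failure of sequentiality to all continuous domain environments for the reals and traced it to connectedness. We use connectedness too, together with Berry's notion of stability [7]. However, we apply them to the finite parts of an input sequence that a program reads. Hence we need no domain containing the reals, and equal numbers need only be observationally equivalent.

*Related work: sequential languages.* Real PCF without its parallel conditional cannot define squaring [12]. Farjudian's language Shrad [13] is sequential and expressive, but gives up single-valuedness on partial reals. Marcial-Romero and Escardó [16] use a nondeterministic test. They obtain an adequate Hoare powerdomain semantics, which expresses partial correctness only, and show that the Smyth and Plotkin powerdomains do not model the test. Anberrée [2] gives an approximate semantics for total correctness. Our canonical elements in Sect. 4 resemble his treatment of the test, in that they require all admissible approximations to lead to the same answer. The new step is to compute this requirement exactly.

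*Further related work.* If abstraction is dropped, no parallelism is needed for total functionals up to second order [3]. Dedekind cuts [5] give abstract reals from weak parallel-or when termination is the only observation; our concern is programs that also branch on tests and return integers. Nondeterministic operations on abstract reals are studied in [4, 20, 22]. The distribution used in Sect. 5 is stochastic rounding [8], and we sample it by lazily generating a uniform variate, as in [14]. That names of points can be chosen at random, continuously in the point, is the content of Milutin's lemma [17]. Using escapes to find out how much input a function reads is a technique described by Longley [15].

*Overview of the paper.* *Section 2* defines languages, names and real types. *Section 3* proves the lower bounds. *Section 4* constructs a real type from weak parallel-or and determines the degree of parallelism. *Section 5* contains the sequential constructions. *Section 6* summarizes the results and lists what remains open.

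## 2. Languages and real types

We first fix a notion of language that is wide enough for the lower bounds to be independent of any model. Then we recall computability on the reals and state what is required of an abstract type.

### 2.1. Languages

We use call-by-name PCF [18] with a single ground type $\iota$ of integers. It has arithmetic, a conditional, recursion, and a construct $\mathbf{let}\ m=M\ \mathbf{in}\ N$ that evaluates $M:\iota$ once. If $m$ does not occur in $N$, we write $M;N$. The term $\Omega:\iota$ diverges. Rationals and finite lists are coded by integers. In Scott's model, $\iota$ denotes the flat domain $\mathbb Z_\bot$.

A *language* $L$ is a typed extension of PCF by arbitrary types, constants and term formers, together with a set of closed terms of type $\iota$, which are called *convergent*. We write $M{\downarrow}$ if $M$ is convergent. Closed terms $M,N$ of the same type are *observationally equivalent*, $M\approx N$, if $C[M]{\downarrow}\Leftrightarrow C[N]{\downarrow}$ for all contexts $C$.

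The language *defines weak parallel-or* if it has a term $M(c,d):\iota$, with free variables $c,d:\iota$, such that $M(0,\Omega)$ and $M(\Omega,0)$ converge but $M(\Omega,\Omega)$ does not.

Let $S$ be the set of partial functions from $\mathbb N$ to $\mathbb Z$, ordered by inclusion. A *table* for $t\in S$ is a closed PCF term $\lambda n.\,\mathbf{let}\ m=n\ \mathbf{in}\ N$ that returns $t(k)$ on each $k\in\operatorname{dom}t$ and diverges on all other integers. Every partial computable $t$ has a table.

We call $L$ *finitary* if for every term $P:\iota$ with free variables $b,a:\iota\to\iota$ there is a Scott continuous map $f_P:S\times S\to\{\bot,\top\}$ such that

$$P[T/b,U/a]{\downarrow}\iff f_P(t,s)=\top$$

whenever $T,U$ are tables for $t,s$. Since finite functions have tables, $f_P$ is unique. We write $P(t,s){\downarrow}$ for $f_P(t,s)=\top$. This makes sense for non-computable $t,s$ as well.

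A *Scott language* is a language with a compositional cpo semantics that extends Scott's model of PCF and is adequate, meaning that $M{\downarrow}$ iff $M$ does not denote $\bot$. Scott languages are finitary, and their terms with equal denotations are observationally equivalent. Real PCF is an example.

A language is also finitary if convergence is witnessed by a finite computation that uses a table only by applying it. This covers the usual deterministic languages with state or control, and may-termination. By König's lemma it also covers must-termination when nondeterminism is finitely branching.

### 2.2. Names and computable functions

For $x\in\mathbb R$ and $n\in\mathbb N$ set

$$N_n(x)=\{q\in\mathbb Z : |q-2^nx|\le 1\}.$$

This set has two or three elements. A *name* of $x$ is a function $\alpha:\mathbb N\to\mathbb Z$ with $\alpha(n)\in N_n(x)$ for all $n$. The name is *central* if $|\alpha(n)-2^nx|\le 3/4$ for all $n$. By $\alpha|m$ we denote the restriction of $\alpha$ to the arguments below $m$.

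**Lemma 1.**

(a) *Every real has a central name, and every computable real has a computable central name.*

(b) *If $\gamma$ is a central name of $z$ and $|x-z|\le 2^{-m-1}$, then $\gamma|m$ extends to a name of $x$. If $x$ is rational, this name can be chosen computable.*

*Proof.* For (a), round a rational within $1/4$ of $2^nx$ to a nearest integer. For (b), note that $|\gamma(n)-2^nx|\le 3/4+2^{n-m-1}\le1$ for $n<m$. ∎

A *machine* is a total computable function that receives $n\in\mathbb N$ and a finite list $\sigma$, and either returns an integer or asks for more input. It is run on an infinite sequence by applying it to the initial segments in turn. The first integer returned is the *result*. A $d$-tuple of names is read as a sequence of $d$-tuples.

A partial function $g$ from $\mathbb R^d$ to $\mathbb R$ is *computable* if some machine, for all $n$ and all names of points $\vec x\in\operatorname{dom}g$, has a result in $N_n(g(\vec x))$. A partial function $h$ from $\mathbb R^d$ to $\mathbb Z$ is *computable* if some machine, ignoring $n$, has the result $h(\vec x)$ on all names of $\vec x\in\operatorname{dom}h$ and has no result on names of other points. These are the usual notions [23], with exact domains in the integer case. An example is *Boolean comparison*, which maps $(y,x)$ to $0$ if $y<x$, to $1$ if $x<y$, and is undefined if $x=y$.

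A list is *valid for* $\vec x$ if its $j$-th entry lies in $N_j(x_1)\times\dots\times N_j(x_d)$ for every $j$. The valid lists are exactly the initial segments of names of $\vec x$, and they form a finitely branching tree. Hence, if a machine has a result on all names of $\vec x$, then by König's lemma it examines only a finite subtree. We call this its *tree* at $\vec x$ and $n$.

### 2.3. Real types

A *real type* in $L$ consists of a type $R$ and a closed term $\mathsf{real}:(\iota\to\iota)\to R$ such that

$$\mathsf{real}\ U\approx\mathsf{real}\ U'$$

whenever $U,U'$ are tables for names of the same number. The type $R$ may be primitive or defined, and its implementation is arbitrary. The contexts in this definition may pass partial functions to $\mathsf{real}$, as general recursion allows.

Let $L$ be finitary. A closed term $Q:R\to R\to\iota$ *accepts* $V\subseteq\mathbb R^2$ if the term $P=Q\,(\mathsf{real}\ b)\,(\mathsf{real}\ a)$ satisfies

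$$P(\beta,\alpha){\downarrow}\iff(y,x)\in V$$

for all names $\beta$ of $y$ and $\alpha$ of $x$. A *comparison* is a term that accepts $\{(y,x):y<x\}$.

**Example 1.** PCF itself has a real type. Let $\mathsf{real}$ send a name of $x$ to the strict function that maps a rational $q$ to the sign of $x-q$, diverging if $x=q$. The denotation of this function depends only on $x$. Every open rectangle with rational corners is accepted by some term. Infinite Gray code [21] is another representation in which a divergent test removes the redundancy. Thus the difficulty lies in combining two reals.

## 3. Lower bounds

In this section we show that Example 1 is essentially the best one can do without weak parallel-or. The amount of one argument that a program reads cannot change as the other argument moves through an interval.

### 3.1. Finitary languages

Let $L$ be a finitary language that does not define weak parallel-or.

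**Lemma 2 (Stability).** *Let $t\subseteq t'$ and $s\subseteq s'$, where $t,s$ are finite. If $P(t',s){\downarrow}$ and $P(t,s'){\downarrow}$, then $P(t,s){\downarrow}$.*

*Proof.* By continuity we may assume that $t',s'$ are finite. Set

$$T(c)=\lambda n.\,\mathbf{let}\ m=n\ \mathbf{in}\ \begin{cases}t(m)&\text{if }m\in\operatorname{dom}t,\\ c;\,t'(m)&\text{if }m\in\operatorname{dom}t'\setminus\operatorname{dom}t,\\ \Omega&\text{otherwise.}\end{cases}$$

Then $T(\Omega)$ is a table for $t$ and $T(0)$ is a table for $t'$. Define $U(d)$ from $s,s'$ in the same way. If $P(t,s)$ did not converge, then $P[T(c)/b,U(d)/a]$ would define weak parallel-or. ∎

Now fix a real type and a term $Q$ accepting $V$, and set $P=Q\,(\mathsf{real}\ b)\,(\mathsf{real}\ a)$.

**Lemma 3.** *Let $\beta$ be a name of $y$, let $t\subseteq\beta$ be finite, and let $I$ be an interval with $\{y\}\times I\subseteq V$. Then $P(t,\gamma){\downarrow}$ holds either for all central names $\gamma$ of points of $I$ or for none.*

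*Proof.* Call a rational $x$ *good* if $P(t,\alpha){\downarrow}$ for a computable name $\alpha$ of $x$. The choice of $\alpha$ does not matter. To see this, apply the definition of a real type to the context $Q\,(\mathsf{real}\ T)\,[\cdot]$, where $T$ is a table for $t$.

Let $\gamma$ be a central name of $z\in I$. Since $(y,z)\in V$, there is $m$ with $P(\beta,\gamma|m){\downarrow}$. Let $x$ be a rational with $|x-z|\le2^{-m-1}$. By Lemma 1, $x$ has a computable name $\alpha$ extending $\gamma|m$. We have

$$P(t,\gamma){\downarrow}\iff P(t,\gamma|m){\downarrow}\iff P(t,\alpha){\downarrow}.$$

Indeed, the middle statement implies the outer ones by monotonicity, and each outer statement implies the middle one by Lemma 2.

Hence $z$ has an open neighbourhood in which all rationals are good or none is, and the first case holds iff $P(t,\gamma){\downarrow}$. Overlapping neighbourhoods share a rational. Since $I$ is connected, the same case holds for all $z\in I$. ∎

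**Theorem 1 (Necessity).** *Let $L$ be a finitary language that does not define weak parallel-or. If a term accepts $V$ with respect to some real type in $L$, then $V$ is open and each of its connected components is a product of two intervals. In particular, no real type in $L$ has a comparison.*

*Proof.* For $(y,x)\in V$ let $I(y,x)$ be the component of $x$ in the set $\{x':(y,x')\in V\}$. We show that $I(y,x)$ is locally constant on $V$.

Let $\beta,\gamma$ be central names of $y,x$. Choose $k$ with $P(\beta|k,\gamma|k){\downarrow}$ and set $t=\beta|k$. Let $J$ and $J'$ be the open intervals of radius $2^{-k-1}$ around $y$ and $x$. By Lemma 1 and monotonicity, $J\times J'\subseteq V$. So $V$ is open.

Let $y',y''\in J$, with names $\beta',\beta''$ extending $t$. Since $P(t,\gamma){\downarrow}$, Lemma 3 applied to $\beta'$ and $I(y',x)$ gives $P(t,\gamma'){\downarrow}$ for all central names $\gamma'$ of points of $I(y',x)$. Hence $P(\beta'',\gamma'){\downarrow}$ for all these $\gamma'$, that is,

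$$\{y''\}\times I(y',x)\subseteq V.$$

Therefore $I(y',x)\subseteq I(y'',x)$, and by symmetry the two intervals are equal. Since $I(y',x')=I(y',x)$ for $x'\in J'$, the map $I$ is constant on $J\times J'$.

It follows that $I$ has a constant value $I_0$ on each component $K$ of $V$. Let $K_1$ be the projection of $K$ to the first coordinate. Clearly $K\subseteq K_1\times I_0$. Conversely, for $y\in K_1$ the connected set $\{y\}\times I_0$ lies in $V$ and meets $K$. Thus $K=K_1\times I_0$.

The last assertion holds because the half-plane $y<x$ is connected and is not a product. ∎

*Remark.* Addition is excluded in the same way. If $O\subseteq\mathbb R$ is open and differs from $\emptyset$ and $\mathbb R$, then no component of $\{(y,x):y+x\in O\}$ is a product. So addition followed by any non-trivial test defines weak parallel-or.

### 3.2. Sequential languages

Thm. 1 assumes that a comparison is correct on all names, including non-computable ones. For sequential languages, correctness on closed terms is enough.

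We call $L$ *sequential* if each term $P$ as in Sect. 2.1 has a computable *evaluation tree* of the following kind. An inner node is either a step, with a finite, non-zero and computable number of successors, or a query to $b$ or $a$ at some $n\in\mathbb N$, with one successor for each possible answer. A *run* on $(t,s)$ is a maximal path that answers queries to $b$ by $t$ and queries to $a$ by $s$. It is *blocked* if it reaches a query whose answer is undefined. We require that $P(t,s){\downarrow}$ iff all runs on $(t,s)$ reach a leaf.

This covers deterministic evaluation with a single thread, and finite nondeterminism with must-termination. The steps may manipulate any hidden representation of the reals.

**Theorem 2.** *No sequential language has a real type and a term $Q$ such that, for all tables $T,U$ for names of numbers $y,x$,*

$$Q\,(\mathsf{real}\ T)\,(\mathsf{real}\ U){\downarrow}\iff y<x.$$

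*Proof.* Suppose otherwise, and define $P$ from $Q$ as before. Let $\beta$ be the constant name $0$. If $\alpha$ is a computable name of $x>0$, then the runs on $(\beta,\alpha)$ form a finite tree, by König's lemma. Let $k$ be least such that all queries to $b$ in this tree are below $k$. Then

$$P(\beta|j,\alpha){\downarrow}\iff j\ge k,$$

because for $j<k$ some run is blocked. By the definition of a real type, the left-hand side depends only on $x$. Hence so does $k$, and we write $k(x)$. For rational $x>0$ we can compute $k(x)$ by building the finite tree.

Set $\varepsilon=2^{-k(1)}$. Then $\beta|k(1)$ extends to a computable name $\beta'$ of $\varepsilon$. If $k(\varepsilon)\le k(1)$, then $P(\beta',\beta'){\downarrow}$, which would mean $\varepsilon<\varepsilon$. So $k(\varepsilon)\ne k(1)$.

Bisect $[\varepsilon,1]$ repeatedly, always keeping a half whose endpoints have different values of $k$. The intervals shrink to a computable number $z>0$. Let $\gamma$ be a computable central name of $z$. The finite tree of runs on $(\beta,\gamma)$ queries $a$ only below some $m$. By Lemma 1, each positive rational within $2^{-m-1}$ of $z$ has a computable name that yields the same tree. Hence $k$ is constant on the rationals near $z$. This contradicts the choice of the intervals. ∎

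*Remark.* The proof also applies to a probabilistic language in which convergence means termination with probability $1$, provided that the comparison terminates on *every* run when $y<x$. The displayed equivalence for $P(\beta|j,\alpha)$ then still holds, since a blocked run has positive probability.

## 4. A real type from weak parallel-or

Let $\mathrm{PCF}_\vee$ be PCF with a constant $\mathsf{wpor}:\iota\to\iota\to\iota$ whose value is $\bot$ on $(\bot,\bot)$ and $0$ otherwise. This constant is definable from the parallel conditional, for which Scott's model is adequate [18]. Hence $\mathrm{PCF}_\vee$ is a Scott language. In this section we identify terms with their denotations.

Weak parallel-or provides a search. Given a term $G(m):\iota$, define recursively

$$\mathsf{search}(m)=\mathsf{wpor}\ \ (\mathbf{if}\ G(m)=0\ \mathbf{then}\ 0\ \mathbf{else}\ \Omega)\ \ (\mathsf{search}(m+1)).$$

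We write $\exists m.\,G(m)=0$ for $\mathsf{search}(0)$. Its value is $0$ if $G(m)=0$ for some $m\ge0$, and $\bot$ otherwise. It does not provide the witness $m$.

### 4.1. Canonical elements

Set $R=\iota\to(\iota\to\iota)\to\iota$. We think of the arguments as a precision $n$ and a continuation $p$ that receives an approximation. For $x\in\mathbb R$ define

$$\kappa(x)\,n\,p=\begin{cases}v&\text{if }n\ge0\text{ and }p(q)=v\ne\bot\text{ for all }q\in N_n(x),\\ \bot&\text{otherwise.}\end{cases}$$

Since $N_n(x)$ is finite, $\kappa(x)$ is continuous. It returns an answer exactly when that answer is independent of the approximation chosen.

Ordinary algorithms produce elements $X\sqsupseteq\kappa(x)$, which may return more answers than $\kappa(x)$ does. We show that the additional answers can be removed.

**Lemma 4.** *Let $X\sqsupseteq\kappa(x)$ and $m\ge 0$, and let $e$ be strict with values in $\{0,1,\bot\}$. If $X\,m\,e=0$, then $e(r)=0$ for some $r\in N_m(x)$.*

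*Proof.* Suppose not. Let $e'$ be $1$ on $N_m(x)$ and agree with $e$ elsewhere. Then $e\sqsubseteq e'$, so $X\,m\,e'=0$. But $X\,m\,e'\sqsupseteq\kappa(x)\,m\,e'=1$. ∎

For $n,m\ge0$ and $r\in\mathbb Z$ consider the finite set

$$K(n,m,r)=\{q\in\mathbb Z:|q-2^{n-m}r|\le1+2^{n-m}\}.$$

It has the following properties.

- **(K1)** If $r\in N_m(x)$, then $N_n(x)\subseteq K(n,m,r)$.
- **(K2)** Given $n$ and $x$, for all large $m$ and all $r\in N_m(x)$ we have $K(n,m,r)=N_n(x)$.

The first is the triangle inequality. For the second, note that $q\in K(n,m,r)$ implies $|q-2^nx|\le1+2^{n-m+1}$. On the other hand, there is $\delta>0$ such that all integers outside $N_n(x)$ have distance at least $1+\delta$ from $2^nx$.

Define $\mathsf{can}:R\to R$ by

$$\mathsf{can}\ X\,n\,p=\mathbf{if}\ n<0\ \mathbf{then}\ \Omega\ \mathbf{else}\ \ \mathbf{let}\ v=X\,n\,p\ \mathbf{in}\ \big((\exists m.\,X\,m\,e_m=0);\ v\big).$$

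Here $e_m$ is the strict function that, given $r$, evaluates $p(q)$ for all $q\in K(n,m,r)$ in turn. It returns $0$ if all values equal $v$, and $1$ if they are all defined but some value differs from $v$.

**Lemma 5 (Normalization).** *If $X\sqsupseteq\kappa(x)$, then $\mathsf{can}\ X=\kappa(x)$.*

*Proof.* Both sides are $\bot$ unless $n\ge0$.

Suppose $\kappa(x)\,n\,p=v\ne\bot$. Then $X\,n\,p=v$. By (K2), for large $m$ we have $e_m(r)=0$ for all $r\in N_m(x)$, and hence $X\,m\,e_m=0$. So the search succeeds and $\mathsf{can}\ X\,n\,p=v$.

Conversely, suppose $\mathsf{can}\ X\,n\,p=v\neq\bot$. Then $X\,m\,e_m=0$ for some $m$. By Lemma 4, $e_m(r)=0$ for some $r\in N_m(x)$. By (K1), $p(q)=v$ for all $q\in N_n(x)$, that is, $\kappa(x)\,n\,p=v$. ∎

### 4.2. Definability

**Theorem 3 (Sufficiency).** *In $\mathrm{PCF}_\vee$ there are closed terms with the following properties.*

(a) *A term $\mathsf{real}$ such that $\mathsf{real}\ \alpha=\kappa(x)$ for every name $\alpha$ of $x$. Hence $R$ is a real type.*

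(b) *For each computable partial function $g$ from $\mathbb R^d$ to $\mathbb R$, a term $G$ such that $G\,\kappa(x_1)\cdots\kappa(x_d)=\kappa(g(\vec x))$ for all $\vec x\in\operatorname{dom}g$.*

(c) *For each computable partial function $h$ from $\mathbb R^d$ to $\mathbb Z$, a term $H$ such that $H\,\kappa(x_1)\cdots\kappa(x_d)$ is $h(\vec x)$ on $\operatorname{dom}h$ and $\bot$ elsewhere.*

(d) *A term $\mathsf{lim}:(\iota\to R)\to R$ such that $\mathsf{lim}\ Z=\kappa(x)$ whenever $Z\,j=\kappa(x_j)$ and $|x_j-x|\le2^{-j}$ for all $j\ge0$.*

*Proof.* (a) Set $\mathsf{real}\ a=\mathsf{can}\,(\lambda n\,p.\ p\,(a\,n))$. If $\alpha$ is a name of $x$, then $\alpha(n)\in N_n(x)$. So the argument of $\mathsf{can}$ is above $\kappa(x)$, and Lemma 5 applies.

(b) Fix a machine for $g$. With parameters $X_1,\dots,X_d,n,p$ define recursively

$$\mathsf{loop}(\sigma)=\begin{cases}p(q)&\text{if the machine returns }q\text{ on }(n,\sigma),\\ X_1\,|\sigma|\,\big(\lambda q_1.\cdots X_d\,|\sigma|\,(\lambda q_d.\,\mathsf{loop}(\sigma\cdot\vec q\,))\big)&\text{otherwise,}\end{cases}$$

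where $|\sigma|$ is the length of $\sigma$ and $\sigma\cdot\vec q$ is $\sigma$ extended by the entry $\vec q$.

Let $X_i=\kappa(x_i)$ with $\vec x\in\operatorname{dom}g$, and suppose $p$ has the constant value $v\ne\bot$ on $N_n(g(\vec x))$. We claim that $\mathsf{loop}(\sigma)=v$ for all $\sigma$ in the finite tree of the machine at $\vec x$ and $n$. At a leaf the machine returns an element of $N_n(g(\vec x))$. At an inner node, all valid one-step extensions give $v$ by induction, so the definition of $\kappa$ gives $v$.

Therefore $\lambda n\,p.\,\mathsf{loop}(\langle\rangle)\sqsupseteq\kappa(g(\vec x))$, and we can set

$$G\,X_1\cdots X_d=\mathsf{can}\,(\lambda n\,p.\,\mathsf{loop}(\langle\rangle)).$$

(c) Take $\mathsf{loop}(\langle\rangle)$ for a machine for $h$, with $n=0$ and $p$ the identity. On $\operatorname{dom}h$ the argument of (b) gives $h(\vec x)$. Outside $\operatorname{dom}h$ the machine asks for more input on every valid list. By induction, each finite approximant of the recursion is then $\bot$ on all valid lists, and so is the least fixed point.

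(d) Let $\mathsf{rnd}$ round to a nearest integer, and set

$$\mathsf{lim}\ Z=\mathsf{can}\,\big(\lambda n\,p.\ Z\,(n+2)\,(n+2)\,(\lambda r.\,p\,(\mathsf{rnd}(r/4)))\big).$$

If $r\in N_{n+2}(x_{n+2})$, then $|r-2^{n+2}x|\le2$, hence $\mathsf{rnd}(r/4)\in N_n(x)$. So the argument of $\mathsf{can}$ is above $\kappa(x)$. ∎

### 4.3. The degree of parallelism

**Theorem 4.** *For a Scott language $L$ the following are equivalent.*

1. *$L$ has a real type with a comparison.*
2. *$L$ defines weak parallel-or.*
3. *$L$ has a real type with all the operations of Thm. 3.*

*Proof.* Statement 1 implies 2 by Thm. 1.

Assume 2, witnessed by $M(c,d)$. By adequacy and monotonicity, $\lambda c\,d.\,\big(M((c;0),(d;0));0\big)$ denotes $\mathsf{wpor}$. Hence all terms of Thm. 3 have counterparts in $L$ with the same denotations, which gives 3.

Finally, 3 implies 1, since the function that is $0$ for $y<x$ and undefined otherwise is computable. ∎

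*Remarks.* 1. Let $M^-$ be obtained from a term $M$ of $\mathrm{PCF}_\vee$ by replacing $\mathsf{wpor}$ with $\lambda c\,d.\,0$. Then $M^-$ is a PCF term and $M\sqsubseteq M^-$. So whenever $M:\iota$ has a value, sequential evaluation of $M^-$ yields that value. The parallelism serves only to make programs diverge when their answer would depend on a name.

2. It follows that $\mathrm{PCF}_\vee$ does not define parallel-or, the function that is true on $(\mathit{true},\bot)$ and $(\bot,\mathit{true})$ and false on $(\mathit{false},\mathit{false})$. Otherwise $M^-$ would have these three values too, which is impossible in PCF [18].

3. The interval domain is more parallel than this. Its Boolean comparison of $J$ with $I$ is true if $\sup J<\inf I$ and false if $\sup I<\inf J$. For the arguments $\bot,\mathit{true},\mathit{false}$, let $J(c)$ be $[0,2],\{0\},\{2\}$ and let $I(d)$ be $[1,3],\{3\},\{1\}$, respectively. Up to scaling, these maps come from the constructors of Real PCF and the sequential conditional. Comparing $J(c)$ with $I(d)$ is parallel-or.

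## 5. Sequential real types

The lower bounds depend on termination being witnessed by a finite tree. We now give two languages that evaluate a single thread and escape the bounds, because their trees of runs may be infinite.

- $\mathrm{PCF}_{\mathsf{coin}}$ has a constant $\mathsf{coin}:\iota$ that evaluates to $0$ or $1$, each with probability $1/2$. The *behaviour* of a closed term of type $\iota$ is the subprobability distribution of its results. The term converges if it terminates with probability $1$.
- $\mathrm{PCF}_{\mathsf{any}}$ has a constant $\mathsf{any}:\iota$ that evaluates to an arbitrary natural number. The *behaviour* of a term is its set of possible results, together with whether it has an infinite run. The term converges if all its runs terminate.

Both use weak head reduction. We write $M\simeq N$ if $C[M]$ and $C[N]$ have the same behaviour for all contexts $C$. This implies $M\approx N$.

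To cover non-computable reals, we allow for each name $\alpha$ a constant $\alpha:\iota\to\iota$ that acts like a table. The programs constructed below do not contain such constants. In these programs, integer arguments are evaluated by $\mathbf{let}$ before they are passed on; we suppress this in the notation.

### 5.1. Replacement

A closed term $X:\iota\to\iota$ is *regular*, with *body* $B(m)$, if for every $N$ the term $X\,N$ reduces to $\mathbf{let}\ m=N\ \mathbf{in}\ B(m)$ without making any choice.

**Lemma 6 (Replacement).** *Let $X,X'$ be regular with bodies $B,B'$. If $B(k)$ and $B'(k)$ have the same behaviour for every numeral $k$, then $X\simeq X'$.*

*Proof.* Add a constant $o:\iota\to\iota$ such that $o\,N$ reduces to $\mathbf{let}\ m=N\ \mathbf{in}\ o'(m)$. The redex $o'(k)$ returns a numeral or diverges, according to the common behaviour of $B(k)$ and $B'(k)$.

Replace $o$ by $X$ and $o'$ by $B$. Since $X$ is closed, this translation commutes with substitution and maps evaluation contexts to evaluation contexts. A step at $o\,N$ becomes a finite sequence of steps without choices. A step at $o'(k)$ becomes an evaluation of the closed term $B(k)$, which does not depend on the surrounding evaluation context and makes fresh choices. All other steps are unchanged.

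Thus the runs of $C[X]$ are the runs of $C[o]$ with these steps expanded, and the two terms have the same behaviour. The same holds for $C[X']$. ∎

### 5.2. Canonical samplers

Set $R=\iota\to\iota$. A closed term $X:R$ is a *sampler* for $x$ if, for each $n\ge0$, the term $X\,n$ converges and all its possible results lie in $N_n(x)$. Different calls may give different results. Every table for a name of $x$ is a sampler for $x$.

The *canonical behaviour* for $x$ at $n\ge0$ is as follows.

- In $\mathrm{PCF}_{\mathsf{coin}}$, the result $q$ has probability $\max(0,1-|q-2^nx|)$. This is the distribution of $\lfloor2^nx+\theta\rfloor$ for $\theta$ uniform in $[0,1)$.
- In $\mathrm{PCF}_{\mathsf{any}}$, all runs terminate, and the possible results are exactly the integers $q$ with $|q-2^nx|<1$.

A closed term *denotes* $x$ if it is regular and its body has the canonical behaviour for $x$ at each $n\ge0$ and diverges at each $n<0$. Such a term is a sampler for $x$. By Lemma 6, any two terms denoting $x$ are related by $\simeq$.

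**Lemma 7.** *In both languages there is a closed term $\mathsf{can}:R\to R$ such that $\mathsf{can}\ X$ denotes $x$ whenever $X$ is a sampler for $x$.*

*Proof.* We take

$$\mathsf{can}=\lambda X\,\lambda n'.\ \mathbf{let}\ n=n'\ \mathbf{in}\ \mathbf{if}\ n<0\ \mathbf{then}\ \Omega\ \mathbf{else}\ A(X,n).$$

Then $\mathsf{can}\ X$ is regular, and it remains to define $A(X,n)$.

*Case of the coin.* Let $A(X,n)=\mathsf{try}(0,0)$, where $\mathsf{try}(j,u)$ does the following.

1. Evaluate $r=X\,(n+j)$.
2. If there is an integer $q$ with $2^jq\le r+u-1$ and $r+u+2<2^j(q+1)$, return $q$.
3. Otherwise evaluate $c=\mathsf{coin}$ and continue with $\mathsf{try}(j+1,2u+c)$.

Regard the tosses of step 3 as drawn in advance, and let $\theta$ be the number having them as binary digits. It is uniformly distributed and independent of the tosses made inside $X$. At stage $j$ we have $u\le2^j\theta\le u+1$ and $|r-2^{n+j}x|\le1$. Hence

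$$r+u-1\ \le\ 2^j(2^nx+\theta)\ \le\ r+u+2.$$

So any result returned equals $\lfloor2^nx+\theta\rfloor$. Moreover, the test in step 2 succeeds whenever $2^nx+\theta$ has distance more than $3\cdot2^{-j}$ from $\mathbb Z$. Since every call of $X$ terminates almost surely, so does the procedure, and its result has the canonical distribution.

*Case of countable choice.* Let $A(X,n)$ evaluate $j=\mathsf{any}$ and then $r=X\,(n+j+2)$. It returns any one of the finitely many integers $q$ with

$$|2^{j+2}q-r|+1<2^{j+2}.$$

There is at least one, namely an integer nearest to $r/2^{j+2}$. So all runs terminate. Since $|r-2^{n+j+2}x|\le1$, every result satisfies $|q-2^nx|<1$. Conversely, let $|q-2^nx|<1$. For large $j$ and every possible $r$,

$$|2^{j+2}q-r|+1\ \le\ 2^{j+2}|q-2^nx|+2\ <\ 2^{j+2},$$

so $q$ is a possible result. ∎

### 5.3. Definability

**Theorem 5 (Sequential abstraction).** *In both $\mathrm{PCF}_{\mathsf{coin}}$ and $\mathrm{PCF}_{\mathsf{any}}$ the following hold.*

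(a) *$R$ with $\mathsf{real}=\mathsf{can}$ is a real type. Terms denoting the same number have the same behaviour in every context.*

(b) *For each computable partial function $g$ from $\mathbb R^d$ to $\mathbb R$ there is a closed term $G$ such that $G\,X_1\cdots X_d$ denotes $g(\vec x)$ whenever each $X_i$ is a sampler for $x_i$ and $\vec x\in\operatorname{dom}g$.*

(c) *For each computable partial function $h$ from $\mathbb R^d$ to $\mathbb Z$ there is a closed term $H$ such that, for samplers $X_i$ for $x_i$, the term $H\,X_1\cdots X_d$ converges with the only result $h(\vec x)$ if $\vec x\in\operatorname{dom}h$, and has no terminating run otherwise.*

(d) *There is a closed term $\mathsf{lim}$ such that $\mathsf{lim}\ Z$ denotes $x$ whenever each $Z\,j$ is a sampler for some $x_j$ with $|x_j-x|\le2^{-j}$.*

*Proof.* Part (a) follows from Lemmas 6 and 7.

For (b), fix a machine for $g$. Let $\mathsf{loop}(\sigma)$ return the machine's answer on $(n,\sigma)$ if there is one. Otherwise let it evaluate $q_i=X_i\,|\sigma|$ for $i=1,\dots,d$ and continue with $\mathsf{loop}(\sigma\cdot\vec q\,)$.

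Starting from the empty list, all lists reached are valid for $\vec x$. So the loop stays in the finite tree of the machine and makes a bounded number of calls, each of which converges. Hence $\lambda n.\,\mathsf{loop}(\langle\rangle)$ is a sampler for $g(\vec x)$. Let $G\,X_1\cdots X_d$ be $\mathsf{can}$ applied to it.

For (c), use the same loop with a machine for $h$. Outside $\operatorname{dom}h$ the machine returns no answer on any valid list.

For (d), the estimate in the proof of Thm. 3(d) shows that $\lambda n.\,\mathsf{rnd}(Z\,(n+2)\,(n+2)/4)$ is a sampler for $x$. Apply $\mathsf{can}$. ∎

*Remark.* The probability in $\mathrm{PCF}_{\mathsf{coin}}$ concerns termination only: the programs in Thm. 5 never return a wrong result. Both constructions are sharp. By Thm. 2, countable choice cannot be replaced by finite choice. By the remark after that theorem, almost sure termination cannot be replaced by termination of every run.

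### 5.4. Functionals

We extend $\mathrm{PCF}_{\mathsf{coin}}$ by a term former $\mathbf{escape}\ k\ \mathbf{in}\ M$ of type $\iota$, which binds a variable $k:\iota\to\iota$ in $M:\iota$. It evaluates $M$. If $k$ is applied to an integer $v$ during this evaluation, then $M$ is abandoned and the result is $v$.

A closed term cannot jump out of itself. Therefore Lemmas 6 and 7 and Thm. 5 hold in the extended language with the same proofs.

A closed term $F:R\to R$ *tracks* $f:\mathbb R\to\mathbb R$ if $F\,(\mathsf{can}\ X)$ is a sampler for $f(x)$ whenever $X$ is a sampler for $x$. The terms of Thm. 5(b) for total unary functions are examples.

A *report* on $f$ is an infinite sequence of blanks and triples $(\sigma,n,q)$ such that:

- **(R1)** If $(\sigma,n,q)$ occurs and $\sigma$ is valid for $x$, then $q\in N_n(f(x))$.
- **(R2)** For every name $\alpha$ and every $n$, some triple $(\alpha|m,n,q)$ occurs.

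Reports are a form of the usual names of continuous functions [23]. Accordingly, a partial functional $\Phi$ from $C(\mathbb R)$ to $\mathbb R$ is *computable* if some machine, for every $n$ and every report on any $f\in\operatorname{dom}\Phi$, has a result in $N_n(\Phi(f))$. Examples are the integral and the maximum over $[0,1]$.

**Theorem 6.** *For every computable $\Phi$ there is a closed term $E:(R\to R)\to R$ of $\mathrm{PCF}_{\mathsf{coin}}$ with escapes such that $E\,F$ denotes $\Phi(f)$ whenever $F$ tracks $f\in\operatorname{dom}\Phi$.*

*Proof.* Call a list of integers *consistent* if it is valid for some real. This is decidable. For consistent $\sigma$ set

$$\mathsf{probe}(\sigma,n)=\mathbf{escape}\ k\ \mathbf{in}\ \mathbf{let}\ q=F\,(\mathsf{can}\ X_\sigma)\,n\ \mathbf{in}\ (\sigma,n,q).$$

Here $X_\sigma$ acts like a table for $\sigma$, except that it calls $k(\mathit{blank})$ on arguments $m\ge|\sigma|$.

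Let $\sigma$ be valid for $x$, and let $\alpha$ be a name of $x$ extending $\sigma$. With the same coin tosses, the probe follows the evaluation of $F\,(\mathsf{can}\ \alpha)\,n$ until $\alpha$ is called at an argument $m\ge|\sigma|$. At that point it returns a blank. Hence the probe terminates almost surely, and if it returns a triple, then $q\in N_n(f(x))$. This holds for every $x$ for which $\sigma$ is valid, so the triple satisfies (R1).

Now let $\alpha$ be any name and let $n\ge0$. The term $F\,(\mathsf{can}\ \alpha)\,n$ has a terminating run, and this run calls $\alpha$ only below some $m$. So $\mathsf{probe}(\alpha|m,n)$ returns a triple with positive probability.

Execute the probes in a computable order in which every pair $(\sigma,n)$ with $\sigma$ consistent occurs infinitely often. The executions are independent and there are only countably many pairs. Therefore, almost surely, every pair with a positive probability of returning a triple eventually returns one. So the sequence of results is almost surely a report on $f$.

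Feed this sequence to a machine for $\Phi$, producing entries as they are requested. This gives a sampler for $\Phi(f)$. Let $E\,F$ be $\mathsf{can}$ applied to it. ∎

## 6. Conclusion

We determined what abstract real numbers with a comparison require of a programming language:

- Among Scott languages they exist exactly when weak parallel-or is definable. Boolean tests, limits and all computable first-order functions then come at no further cost.
- Under deterministic sequential evaluation, or with finite nondeterminism and must-termination, they do not exist, whatever the representation.
- They exist in a sequential language with a fair coin or with countable choice.

The three constructions share one idea. An ordinary algorithm on names is followed by a normalization whose observable behaviour depends only on the number computed. The normalization uses unanimity, stochastic rounding or maximal nondeterminism, respectively.

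Several questions remain. We do not know whether integration is definable on the real type of $\mathrm{PCF}_\vee$, and Thm. 6 says nothing about functionals above second order. We have not studied the cost of nested normalizations. Finally, weak parallel-or lies low among the degrees of parallelism initiated by Sazonov [19], and it would be interesting to find a natural space whose abstract implementation requires a higher degree.
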